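\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ncap}{cap}

\begin{document}

\title{The number of capable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D15, Secondary 20D60, 20J06}

\maketitle

{\small
\noindent\textit{Abstract.} We determine asymptotically how many finite
groups are capable, that is, of the form $H/Z(H)$. For every prime $p$
there are $p^{n^3/24+O(n^{8/3})}$ capable groups of order~$p^n$. Among
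the $F(x)$ groups of order at most $x$, the number of capable ones is
$F(x)^{9/16+o(1)}$. For odd $p$ and any $c\geq 2$, the number of groups
of order $p^n$ of the form $H/Z_c(H)$ is $p^{2n^3/81+O(n^{17/6})}$. As
an application we count the groups with a faithful irreducible
representation and the groups of central type.
}

\section{Introduction}

P.~Hall's scheme for classifying the groups of prime power
order~\cite{hall} sorts them first by their central quotients. This led
him to ask which groups occur as central quotients, and to observe that
necessary conditions are much easier to come by than sufficient ones. We
use the terminology of \cite{hallsenior} and~\cite{burnsellis}.

\begin{definition}
Let $c\geq1$. A group $G$ is \textit{$c$-capable} if $G\cong H/Z_c(H)$
for some group~$H$, where $Z_c(H)$ is the $c$-th term of the upper
central series. It is \textit{capable} if it is $1$-capable. We write
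$\ncap_c(p^n)$ for the number of isomorphism classes of $c$-capable
groups of order~$p^n$.
\end{definition}

Hall's question has been answered for a number of families, among them
the direct sums of cyclic groups~\cite{baer}, the extra-special and
metacyclic groups~\cite{beyl}, and the nilpotent products of cyclic
$p$-groups of class at most~$p$~\cite{magidin,magidintwo}. There are
homological criteria that apply to any given group~\cite{beyl,ellis}, and
for groups of class two and odd prime exponent these can be turned into
linear algebra~\cite{magidinclasstwo}. There are also general necessary
conditions, which restrict the orders of the
generators~\cite[Theorem~3.12]{magidintwo-note} or the index of the
center~\cite{heineken,isaacs,podoski}. These results leave open how
strong a restriction capability is on finite groups as a whole.

For groups without any restriction the count is classical.
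Higman~\cite{higman} and Sims~\cite{sims} proved that there are
\begin{equation}\label{eq:sims}
p^{\frac{2}{27}n^3+O(n^{8/3})}
\end{equation}
groups of order $p^n$. Pyber's theorem~\cite{pyber} then shows that the
number $F(x)$ of groups of order at most $x$ is
$2^{(2/27+o(1))(\log_2x)^3}$. See~\cite{bnv} for an exposition, and
\cite{liqiao,suxia} for the recent determination of the lower order
terms. As far as we know, the corresponding leading term for capable
groups has not been found before, even in class two.

In the present work we prove that, for every prime $p$,
\[ \ncap_1(p^n)=p^{\frac{1}{24}n^3+O(n^{8/3})},\]
and that the number of capable groups of order at most $x$, nilpotent or
not, is $2^{(1/24+o(1))(\log_2x)^3}$. For odd $p$ we also prove that
\[ \ncap_c(p^n)=p^{\frac{2}{81}n^3+O(n^{17/6})}\qquad\text{for all }c\geq2.\]
Thus the leading coefficient falls from $2/27$ to $1/24$ on passing to
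central quotients, falls to $2/81$ on doing so a second time, and never
falls again.

The lower bounds are short constructions. For the upper bounds we build a
capable group from the top down, in such a way that each extension class
satisfies a linear equation in $H^3$. To count the solutions with no
hypothesis on class or exponent, we show that every $p$-group has a
normal subgroup $A$ of small index such that, up to a negligible error,
the equation can be solved on the abelian group~$A/A'$. There it becomes
either a Jacobi identity or a condition on a single automorphism.

Two limitations should be mentioned. For $p=2$ and $c\geq2$ we only place
the leading coefficient between $2/81$ and $1/27$. Also, the count for
groups of arbitrary order quotes four results that depend on the
classification of finite simple groups; the results on $p$-groups do not
use them.

Section~\ref{sec:defs} fixes notation. Section~\ref{sec:frames} proves the
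structure theorem just described, and Section~\ref{sec:nec} studies the
equation in~$H^3$. We count capable $p$-groups in Section~\ref{sec:p},
capable groups of arbitrary order in Section~\ref{sec:all}, and
$c$-capable $p$-groups in Section~\ref{sec:c}. Section~\ref{sec:applic}
gives applications and questions. The main results are
Theorems~\ref{th:p}, \ref{th:all} and~\ref{th:c}.

\section{Definitions and notation}\label{sec:defs}

Throughout, $p$ is a prime, $\log$ is the logarithm to base~$p$, and the
groups being counted have order at most $p^n$, where $n\geq2$. All
constants implied by the $O$-notation are absolute; in particular they do
not depend on $p$ or~$c$.

We write $[x,y]=x^{-1}y^{-1}xy$ and $[x,y,z]=[[x,y],z]$. The lower central
series is $\gamma_i(G)$, and $G'=\gamma_2(G)$. If $H/Z_c(H)$ is finite,
then so is $\gamma_{c+1}(H)$, and if the former is a $p$-group then so is
the latter (Schur, Baer). A $(c+1)$-capable group is $c$-capable, as one
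sees by replacing $H$ with $H/Z(H)$.

\begin{definition}
A normal subgroup $N$ of a finite $p$-group $P$ is \textit{visible} if
there is a central extension $H\to P$ such that the image of $Z(H)$ meets
$N$ trivially.
\end{definition}

In the language of \cite{beyl}, this says that $N$ meets the epicenter
trivially. Every normal subgroup of a capable $p$-group is visible.

\subsection*{Cohomology}
We refer to~\cite{brown} for standard facts. Let
$\T=\mathbb{Q}/\mathbb{Z}$, and identify $\F_p$ with its subgroup of
order~$p$; groups act trivially on both. The \textit{rank} of a finite
abelian group is its least number of generators. It does not increase on
passing to sections, and it is subadditive in extensions.

The class of a central extension $E$ of a finite group $Q$ by $\F_p$
vanishes in $H^2(Q,\T)$ if and only if $E'\cap\F_p$ is trivial. If $Q$ is
abelian, taking commutators identifies $H^2(Q,\T)$ with the group of
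alternating bilinear maps $Q\times Q\to\T$. For a central subgroup $C$ of
a group $\Gamma$ we have Ganea's exact sequence~\cite{ganea} in integral
homology,
\begin{equation}\label{eq:ganea}
\Gamma^{\rm ab}\otimes C\longrightarrow H_2(\Gamma)\longrightarrow H_2(\Gamma/C).
\end{equation}

\subsection*{Marked groups}
A \textit{marked group} is a finite group together with an ordered list of
generators, of a fixed length $\ell=O(n)$. Isomorphisms must respect the
lists, and quotients inherit them. Let $Q$ be a marked group and $W$ an
$\F_pQ$-module of dimension $k\leq n$. We will use two obvious facts
without comment. Each class in $H^2(Q,W)$ gives at most
$|W|^{\ell}=p^{O(kn)}$ marked extensions of $Q$ by~$W$. Conversely, each
marked extension comes from at most $p^{k^2}$ classes, one for each
identification of its kernel with~$W$.

\section{A structure theorem for $p$-groups}\label{sec:frames}

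\begin{definition}
A \textit{frame of size $r$} in a finite $p$-group $P$ is a triple
$(A,X,Y)$ with the following properties. The subgroup $A$ is normal of
index at most $p^r$; the subsets $X\subseteq P$ and $Y\subseteq A$ have at
most $r$ elements each; and the subgroup
\[ B=\bigl\langle\, y^x \bigm| y\in Y,\ x\in\langle X\rangle\,\bigr\rangle\]
is normal in $P$ and contains $A'$.
\end{definition}

The image of a frame in a quotient of $P$ is again a frame, and we denote
it by the same letters. To find small frames we need two lemmas on
alternating forms. The first is a variant, valid over every field, of
Flanders' results on spaces of matrices of bounded rank~\cite{flanders}.

\begin{lemma}\label{lem:flanders}
Let a group $P$ act linearly on a finite $\F_p$-space $V$, and let
$\mathcal U$ be a space of $P$-invariant alternating forms on $V$, all of
rank at most~$\rho$. Then all forms in $\mathcal U$ vanish on a common
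$P$-invariant subspace of codimension at most~$2\rho$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, and may assume $\mathcal U\neq0$. Let
$0\neq\omega\in\mathcal U$ have rank $a$. Its radical $R$ is $P$-invariant
of codimension~$a$. Suppose $\omega'\in\mathcal U$ has rank $b$ on $R$.
Choose $R_1\leq R$ of dimension $b$ on which $\omega'$ is nondegenerate,
and let $V_1$ be its orthogonal complement in $V$ with respect
to~$\omega'$. The decomposition $V=R_1\oplus V_1$ is orthogonal for both
$\omega'$ and $\omega+\omega'$, and both have rank $b$ on $R_1$. Since
$\omega$ has rank $a$ on $V_1$, one of the two has rank at least $a/2$
on~$V_1$. Hence $b\leq\rho-a/2$. The induction hypothesis applied to $R$
gives a subspace of codimension at most $a+2(\rho-a/2)=2\rho$ in~$V$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $\mathcal U$ be a space of alternating forms on a finite $\F_p$-space
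$V$, with $\dim\mathcal U\leq n$. Let $t\geq K\geq16$ be integers with
$Kt>8n$. Then there are $2t$ vectors such that every form in $\mathcal U$
vanishing on their span has rank less than~$K$.
\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_t,y_1,\dots,y_t\in V$ independently and uniformly, and
fix $\omega$ of rank at least~$K$. The functionals $\omega(x_i,\cdot)$ are
uniform in a space of dimension at least~$K$. If their span has dimension
less than $K/2$, then at least $t/2$ of them lie in the span of their
predecessors; this case has probability at most $2^tp^{-Kt/4}$. Otherwise
they kill all the $y_j$ with probability at most $p^{-Kt/2}$. So $\omega$
vanishes on the span of our vectors with probability at most
$2^{t+1}p^{-Kt/4}\leq p^{-Kt/8}<p^{-n}$. Now sum over~$\omega$.
\end{proof}

From now on $K=\lceil n^{1/3}\rceil+15$. The choice of $A$ in the next
proof is a measuring argument in the spirit of~\cite{chermak}, and the
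last step is an observation of Sims~\cite{sims}.

\begin{theorem}\label{th:frame}
There is an integer $r=r(n)=O(n^{2/3})$ such that every $p$-group $P$ of
order at most $p^n$ has a frame $(A,X,Y)$ of size $r$ satisfying
\begin{equation}\label{eq:minimal}
|A':A_1'|\leq|A:A_1|^K\quad\text{for all }A_1\trianglelefteq P
\text{ with }A_1\leq A.
\end{equation}
\end{theorem}

\begin{proof}
Choose $A\trianglelefteq P$ so that $|P:A|^K|A'|$ is least. Then
(\ref{eq:minimal}) holds, and comparison with $P$ gives
$\log|P:A|\leq n/K$. Choose $X$ with $P=\langle X\rangle A$ and
$|X|\leq n/K$.

Each $P$-invariant homomorphism $\lambda\colon A'\to\F_p$ defines a
$P$-invariant alternating form $\lambda([x,y])$ on $V=A/\Phi(A)$, and this
form determines~$\lambda$. Let $\mathcal U$ be the space of these forms.
By Lemma~\ref{lem:random} there is a set $Y_0\subseteq A$ of size
$O(n^{2/3})$ such that the subspace $\mathcal U_1$ of forms vanishing on
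$Y_0\times Y_0$ consists of forms of rank less than~$K$. By
Lemma~\ref{lem:flanders} there is $A_1\trianglelefteq P$, of index at most
$p^{2K}$ in $A$, such that all the corresponding $\lambda$ kill~$A_1'$.
By~(\ref{eq:minimal}), $\dim\mathcal U_1\leq2K^2$. Adding at most $4K^2$
elements to $Y_0$, we obtain a set $Y$ such that no nonzero form in
$\mathcal U$ vanishes on $Y\times Y$.

Let $B$ be generated by the $\langle X\rangle$-conjugates of $Y$. The
subgroup $B'\gamma_3(A)$ is normalized by $X$ and by $A$, so it is normal
in~$P$. No nonzero $\lambda$ kills it, so it equals~$A'$. Let
$L=\bigoplus L_i$ be the Lie ring of the lower central series of $A$, and
let $L_B$ be the subring generated by the image $\overline B$ of $B$
in~$L_1$. We have shown that $L_2\subseteq L_B$. For $u\in L_B$, the
operator $\operatorname{ad}u$ is a sum of nonempty products of operators
$\pm\operatorname{ad}b$ with $b\in\overline B$. The first factor to act
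sends $L_1$ into $L_2$, so $[L_1,L_B]\subseteq L_B$. By induction
$L_i\subseteq L_B$ for all $i\geq2$, and therefore $B'=A'$. Thus $B$
contains $A'$, and is normalized by both $A$ and~$X$.
\end{proof}

All frames below have size $r=r(n)$, so that $rn=O(n^{5/3})$. Their use is
that factoring out $B$ has little effect on cohomology in low degrees.

\begin{lemma}\label{lem:inflation}
Let $Q$ be a $p$-group of order at most $p^n$, and let $X,Y\subseteq Q$
with $|X|+|Y|\leq h$. Suppose that the subgroup $B$ generated by the
$\langle X\rangle$-conjugates of $Y$ is normal in~$Q$. Let $R$ be $\F_p$
or~$\T$. Then the cokernel of inflation $H^2(Q/B,R)\to H^2(Q,R)$ and the
kernel of inflation $H^3(Q/B,R)\to H^3(Q,R)$ have rank $O(hn)$.
\end{lemma}

\begin{proof}
Put $\widehat B=\Hom(B,R)$. By the Lyndon--Hochschild--Serre spectral
sequence, each of the two groups is built from a section of
$H^1(Q/B,\widehat B)$ and a section of $H^2(B,R)^Q$. We bound the ranks of
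these.

For the first it is enough to bound the group of all derivations
$d\colon Q\to\widehat B$. Their values on $X$ contribute rank at
most~$hn$, so consider those that vanish on~$X$. Take a chief series
$Q=Q_0>Q_1>\cdots$ and elements $g_i\in Q_i\setminus Q_{i+1}$. Suppose $d$
vanishes on $X$ and on $Q_{i+1}$. For $x\in X$ we have $xg_i=g_ixq$ with
$q\in Q_{i+1}$, and applying $d$ gives $x\cdot d(g_i)=d(g_i)$. So $d(g_i)$
lies in $\widehat B^{\langle X\rangle}$. This group has rank at most $h$,
because its elements are determined by their values on~$Y$. If $d(g_i)=0$,
then $d$ vanishes on $Q_i$. Hence the derivations vanishing on $X$ form a
group of rank at most~$hn$.

For the second, let $F$ be the free group on $X$ and let
$\Gamma=B\rtimes F$, a group with $h$ generators. As $F$ has cohomological
dimension at most one, restriction maps $H^2(\Gamma,R)$ onto $H^2(B,R)^F$,
which contains $H^2(B,R)^Q$. The chief factors of $Q$ below $B$ are
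central factors of $\Gamma$ of order~$p$. Since $H_2(F)=0$, repeated use
of (\ref{eq:ganea}) gives $|H_2(\Gamma)|\leq p^{hn}$, and $H_2(\Gamma)$ is
a $p$-group. By the universal coefficient theorem, $H^2(\Gamma,R)$ has
rank at most $hn+h$.
\end{proof}

\begin{lemma}\label{lem:htwo}
Let $Q$ be a $p$-group of order at most $p^n$ with a frame $(A,X,Y)$.
\begin{itemize}
\item[(i)] The kernel of $H^2(Q,\F_p)\to H^2(A,\T)$ has dimension $O(rn)$.
\item[(ii)] If $\log|A/A'|\leq m$, then $\dim H^2(Q,\F_p)\leq m^2/2+O(rn)$.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel of restriction to $H^2(A,\F_p)$ has dimension at most
\[\dim H^2(Q/A,\F_p)+\dim H^1(Q/A,\Hom(A,\F_p))\leq r^2+rn.\]
The kernel of $H^2(A,\F_p)\to H^2(A,\T)$ is a quotient of $\Hom(A,\T)$.
This proves~(i). For (ii), Lemma~\ref{lem:inflation} allows us to replace
$Q$ by $Q/B$. Then $A$ is abelian of order at most $p^m$, so
$|H^2(A,\T)|\leq p^{m^2/2}$, and (i) applies.
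\end{proof}

\section{A necessary condition}\label{sec:nec}

In this section $Q$ is a $p$-group of order at most $p^n$ with a frame
$(A,X,Y)$. We write $M=A/A'$ additively, and assume
$\log|M|\leq m\leq n$. An element $D\in Q$ acts on $M$ by conjugation, and
we write this automorphism as $x\mapsto Dx$. We let $W$ be an $\F_p$-space
of dimension $k$, $1\leq k\leq n$, with trivial action.

\begin{definition}
A \textit{pairing} is a map $\beta\colon W\times Q\to\F_p$ that is a
homomorphism in each variable. Its \textit{radical} is
$\{w\mid\beta(w,Q)=0\}$, its \textit{rank} is the codimension of the
radical, and it is \textit{nondegenerate} if the radical is zero. Let
$W_\beta$ be the group $\T\oplus W$ with the action
$(t,w)^x=(t+\beta(w,x),w)$. We define $S(Q,\beta)$ to be the image of
$H^2(Q,W_\beta)$ in $H^2(Q,W)$. Equivalently, it is the kernel of the
connecting map
\[\delta_\beta\colon H^2(Q,W)\longrightarrow H^3(Q,\T).\]
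\end{definition}

Since $\beta$ is trivial on $Q'$, the same notation applies to $Q/A'$. The
following lemma is a form of the known connection between capability and
third homology; compare~\cite{ellis}.

\begin{lemma}\label{lem:necessary}
Suppose $Q=Q_1/W$ with $W\leq Z(Q_1)\cap Q_1'$. Let $E\to Q_1$ be a central
extension with kernel $Z$, and let $\mu\colon Z\to\T$ be a homomorphism.
Then $\beta(w,x)=\mu([\tilde w,\tilde x])$, where tildes denote lifts to
$E$, is a pairing, and the class of $Q_1$ lies in $S(Q,\beta)$. If $R$ is
the radical of $\beta$ and $\bar\beta$ is the induced pairing on $W/R$,
then the class of $Q_1/R$ lies in $S(Q,\bar\beta)$.
\end{lemma}

\begin{proof}
Pushing out along $\mu$, we may assume that $Z=\T$ and $\mu$ is the
identity. Each $\beta(w,\cdot)$ is a homomorphism $Q_1\to\F_p$, so it
kills~$W$. The preimage of $W$ in $E$ is therefore abelian. It splits as
$\T\oplus W$ because $\T$ is divisible, and as a $Q$-module it
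is~$W_\beta$. So $E$ defines the required class in $H^2(Q,W_\beta)$. For
the last assertion, factor out the submodule $0\oplus R$.
\end{proof}

We now estimate $\dim S(Q,\beta)$. The first step is to pass to $Q/A'$.

\begin{lemma}\label{lem:descent}
For any pairing $\beta$, the inflation of $S(Q/A',\beta)$ has codimension
$O(krn)$ in $S(Q,\beta)$. For pairings $\beta_1,\dots,\beta_t$ on $W$, the
inflation of $\bigcap_iS(Q/A',\beta_i)$ has codimension $O(krn+tn^2)$ in
$\bigcap_iS(Q,\beta_i)$.
\end{lemma}

\begin{proof}
Let $B_1=\{b\in B\mid\beta(W,b)=0\}$. It contains $A'$ and $[B,Q]$, and
has index at most $p^k$ in~$B$. We claim that $B_1$ is the normal closure
in $\langle X\cup Y\rangle$ of at most $r+2rk$ elements. Descend from $B$
to $B_1$ in steps of index~$p$. At each step we may arrange that exactly
one of the current normal generators, say $g$, lies outside the next
subgroup. Replacing $g$ by $g^p$ and the $[g,x]$, $x\in X\cup Y$, gives
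normal generators for that subgroup. This proves the claim.

By Lemma~\ref{lem:inflation}, the classes inflated from $Q/B$ have
codimension $O(krn)$ in $H^2(Q,W)$. The same then holds for those inflated
from $Q/B_1$ or from $Q/A'$. If $\xi\in H^2(Q/B_1,W)$ inflates into
$S(Q,\beta)$, then $\delta_\beta\xi$ lies in the kernel of
$H^3(Q/B_1,\T)\to H^3(Q,\T)$. This kernel has rank $O(krn)$, by the claim
and Lemma~\ref{lem:inflation}. So requiring $\delta_\beta\xi=0$ costs a
further codimension $O(krn)$, and such $\xi$ inflate into $S(Q/A',\beta)$.

For the second statement argue in the same way with $A'$ in place
of~$B_1$. The kernel of $H^3(Q/A',\T)\to H^3(Q,\T)$ has rank $O(n^2)$, by
Lemma~\ref{lem:inflation} applied to a generating set of~$A'$.
\end{proof}

A class $\xi\in H^2(Q/A',W)$ restricts to a central extension of $M$. The
commutator map of this extension is a $Q$-invariant alternating map
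$f_\xi\colon M\times M\to W$. By Lemma~\ref{lem:htwo}(i),
\begin{equation}\label{eq:kernel}
\text{the kernel of }\xi\mapsto f_\xi\text{ has dimension }O(krn).
\end{equation}
For $D\in Q$, let $\Omega(D)$ be the space of $D$-invariant alternating
forms $M\times M\to\F_p$ that can be written as $g(Dx,Dy)-g(x,y)$ for some
alternating $g\colon M\times M\to\T$. The maps $g$ form a group of order at
most $p^{m^2/2}$, and $\Omega(D)$ lies in both the kernel and the image of
one endomorphism of this group. Hence
\begin{equation}\label{eq:omega}
\dim\Omega(D)\leq m^2/4 .
\end{equation}

\begin{lemma}\label{lem:jacobi}
Let $\xi\in S(Q/A',\beta)$ and $f=f_\xi$. Then for all $x,y,z\in M$,
\begin{equation}\label{eq:jacobi}
\beta(f(x,y),z)+\beta(f(y,z),x)+\beta(f(z,x),y)=0 .
\end{equation}
If $\beta(W,A)=0$, then $\beta(f(\cdot,\cdot),D)\in\Omega(D)$ for every
$D\in Q$.
\end{lemma}

\begin{proof}
Take an extension of $Q/A'$ by $W_\beta$ whose class maps to $\xi$, and
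let $\widetilde M$ be the preimage of~$M$ in it. This group has class at
most three, and $[\tilde x,\tilde y,\tilde z]=\beta(f(x,y),z)$. So
(\ref{eq:jacobi}) is the Hall--Witt identity. If $\beta(W,A)=0$, then
$W_\beta$ is central in $\widetilde M$, and commutation gives an
alternating map $(g,f)\colon M\times M\to\T\oplus W$. Conjugating by a
lift of $D$ gives $g(Dx,Dy)=g(x,y)+\beta(f(x,y),D)$.
\end{proof}

For a nondegenerate pairing $\beta$, put
\[W_0=\{w\mid\beta(w,A)=0\},\qquad k_0=\dim W_0,\qquad k_1=k-k_0.\]
Then $k_0\leq r$ and $k_1\leq m$. Let $J(\beta)$ be the space of
$Q$-invariant alternating maps $f\colon M\times M\to W/W_0$ satisfying
(\ref{eq:jacobi}).

\begin{prop}\label{prop:solutions}
If $\beta$ is nondegenerate, then
\begin{align*}
\dim S(Q,\beta)&\leq\dim J(\beta)+k_0\max_{D\in Q}\dim\Omega(D)+O(krn),\\
\dim J(\beta)&\leq k_1\Bigl(\frac{k_1m}{2}-\frac{k_1^2}{6}+\frac m2\Bigr).
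\end{align*}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:descent} we may assume that $A'$ is trivial. Write
$W=W_0\oplus W_1$. By (\ref{eq:kernel}) and (\ref{eq:jacobi}), the
projection of $S(Q,\beta)$ to $H^2(Q,W_1)$ has dimension at most
$\dim J(\beta)+O(krn)$. The kernel of this projection is $S(Q,\beta_0)$,
where $\beta_0$ is the restriction of $\beta$ to~$W_0$. Choose
$D_1,\dots,D_{k_0}\in Q$ so that the $\beta_0(\cdot,D_i)$ form a basis
of~$W_0^*$. For $\xi\in S(Q,\beta_0)$, the $i$-th coordinate of $f_\xi$
lies in $\Omega(D_i)$, by Lemma~\ref{lem:jacobi}. Another use of
(\ref{eq:kernel}) gives the first inequality.

Let $V=M/pM$, of dimension $d\leq m$. A basis of $W/W_0$ gives independent
functionals $\chi_1,\dots,\chi_{k_1}$ on $V$, and in coordinates
(\ref{eq:jacobi}) reads $\sum f_i\wedge\chi_i=0$. The map
$(f_i)\mapsto\sum f_i\wedge\chi_i$ from $(\Lambda^2V^*)^{k_1}$ to
$\Lambda^3V^*$ has image of dimension $\binom d3-\binom{d-k_1}3$. Its
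kernel therefore has dimension
\[\frac{k_1^3-k_1}{3}+(d-k_1)\binom{k_1+1}{2},\]
which gives the second inequality.
\end{proof}

\section{Capable $p$-groups}\label{sec:p}

Let $m,s\leq n$. We call a marked $p$-group $P$ of order at most $p^n$
\textit{$(m,s)$-framed} if its list has four parts, of lengths $r,r,n,n$,
which give respectively the sets $X$ and $Y$ of a frame, generators
for~$A$, and generators for $P$, and if
\[\log|A/A'|\leq m,\qquad\log|A'|\leq s.\]
Quotients of $(m,s)$-framed groups are $(m,s)$-framed. By
Theorem~\ref{th:frame}, every $p$-group $P$ of order at most $p^n$ can be
$(m,s)$-framed with $m+s\leq\log|P|$. Put
\[\varphi=\varphi(m,s)=\max\Bigl\{\frac{m^2}{4},\
\frac{\kappa m}{2}-\frac{\kappa^2}{6}\Bigr\},\qquad\text{where }\kappa=\min(m,s).\]

\begin{lemma}\label{lem:optimize}
We have $s\,\varphi(m,s)\leq(m+s)^3/24$.
\end{lemma}

\begin{proof}
Scale so that $m+s=1$. First, $sm^2/4\leq1/27$. If $s\geq m$, the other
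term is $(1-m)m^2/3$, which increases on $[0,1/2]$ to $1/24$. If
$s\leq m$, it is $s^2/2-2s^3/3$, which does the same.
\end{proof}

\begin{lemma}\label{lem:cheap}
Let $Q$ be $(m,s)$-framed. There are at most $p^{O(krn)}$ $(m,s)$-framed
groups $P$ with a normal subgroup $N$ of order $p^k$ such that $P/N=Q$ and
$N\cap A'$ is trivial.
\end{lemma}

\begin{proof}
Using a chief series of $P$ through $N$, we reduce to $k=1$. Then $N$ is
central and meets $(AN)'=A'$ trivially. So the class of the extension lies
in the kernel considered in Lemma~\ref{lem:htwo}(i).
\end{proof}

\begin{remark}\label{rem:sims}
Lemmas~\ref{lem:cheap} and~\ref{lem:htwo}(ii) show that there are at most
$p^{sm^2/2+O(rn^2)}$ $(m,s)$-framed groups. Since
$sm^2/2\leq\frac2{27}(m+s)^3$, this recovers Sims' upper bound in
(\ref{eq:sims}), uniformly in~$p$.
\end{remark}

For visible subgroups we can replace $m^2/2$ by~$\varphi$.

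\begin{prop}\label{prop:relative}
Let $Q$ be $(m,s)$-framed. Consider the $(m,s)$-framed groups $P$ with a
normal subgroup $N$ of order $p^k$ such that $P/N=Q$, and such that
$N\cap A'$ is visible in $P$ and has order~$p^j$. Their number is at most
$p^{j\varphi+O(krn)}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cheap} there are $p^{O(krn)}$ choices for
$P/(N\cap A')$. So we may assume that $N$ is a nontrivial subgroup
of~$A'$. Let $H\to P$ be a central extension showing that $N$ is visible,
and let $\widetilde N$ be the preimage of~$N$. Then $[\widetilde N,H]$ is
a nontrivial finite $p$-group. As $H$ is nilpotent, we can choose
$L\trianglelefteq H$ of index $p$ in $[\widetilde N,H]$. Let
\[\widetilde N_1=\{g\in\widetilde N\mid[g,H]\leq L\}.\]
This is a proper subgroup of $\widetilde N$, normal in $H$, and it
contains $[\widetilde N,H]$ and the kernel of $H\to P$. Let $N_1$ be its
image in~$P$.

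The group $H/L$ is a central extension of $P/N_1$. The factor $W=N/N_1$ is
central in $P/N_1$, and it is elementary abelian because commutation
embeds it in $\Hom(H,[\widetilde N,H]/L)$. Extend an isomorphism
$[\widetilde N,H]/L\to\F_p$ to a homomorphism
$\mu\colon\widetilde N_1/L\to\T$. By Lemma~\ref{lem:necessary}, the class
of $P/N_1$ lies in $S(Q,\beta)$ for a nondegenerate pairing $\beta$
on~$W$.

Let $e=\dim W$, so that $1\leq e\leq s$. There are at most $p^{en}$
pairings on~$W$. The function $xm/2-x^2/6$ increases on $[0,m]$, so
Proposition~\ref{prop:solutions} and (\ref{eq:omega}) give
$\dim S(Q,\beta)\leq e\varphi+O(ern)$. Hence, given $Q$ and $e$, there are
at most $p^{e\varphi+O(ern)}$ choices for $P/N_1$.

Now $N_1$ is again visible in $P$, and we repeat the argument until we
reach the trivial subgroup. The successive values of $e$ add up to $j$,
and there are at most $2^j$ such sequences.
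\end{proof}

We turn to the lower bound.

\begin{prop}\label{prop:lower}
For each $d\geq1$ there are at least $p^{(d^3-d)/3-4d^2}$ groups of order
$p^{2d}$ of the form $E/Z(E)$, where $|Z(E)|=p$ and $E$ has a faithful
irreducible complex character of degree~$p^d$.
\end{prop}

\begin{proof}
Let $V=\F_p^d$ and $W=V^*$, and let $V$ act on $W^+=\F_p\oplus W$ by
$(t,w)^v=(t+w(v),w)$. The classes in $H^2(V,W)$ that lift to $H^2(V,W^+)$
form the kernel of a map to $H^3(V,\F_p)$. This kernel has dimension at
least
\[d\binom{d+1}{2}-\binom{d+2}{3}=\frac{d^3-d}{3}.\]
Let $G$ be the extension defined by such a class, and $E$ the extension
defined by a lift. Since $V$ acts faithfully on $W^+$ with fixed space
$\F_p$, we have $Z(E)=\F_p$ and $E/Z(E)=G$. A linear character of $W^+$
that is nontrivial on $\F_p$ has trivial stabilizer in $V$, so it induces
a faithful irreducible character of $E$ of degree~$p^d$. Finally, the class
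is determined by $G$ together with maps $W\to G$ and $G\to V$. So each
isomorphism type arises from at most $p^{4d^2}$ classes.
\end{proof}

\begin{lemma}\label{lem:monotone}
For all $c,i\geq1$ we have $\ncap_c(p^{i+1})\geq\ncap_c(p^i)$.
\end{lemma}

\begin{proof}
A subdirect product of $H_1/Z_c(H_1)$ and $H_2/Z_c(H_2)$ is $c$-capable.
Indeed, its preimage $H$ in $H_1\times H_2$ maps onto both factors, so
$Z_c(H)=H\cap(Z_c(H_1)\times Z_c(H_2))$. The group $C_p\times C_p$ is
$c$-capable, as one sees from a group of maximal class and
order~$p^{c+2}$. If $G$ is a nontrivial finite $p$-group, then
$G\times C_p$ is a subdirect product of $G$ and $C_p\times C_p$. It
determines $G$ by the Krull--Schmidt theorem.
\end{proof}

\begin{theorem}\label{th:p}
For every prime $p$,
\[\frac{n^3}{24}-O(n^2)\;\leq\;\log_p\ncap_1(p^n)\;\leq\;\frac{n^3}{24}+O(n^{8/3}).\]
\end{theorem}

\begin{proof}
The lower bound follows from Proposition~\ref{prop:lower} and
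Lemma~\ref{lem:monotone}. A capable group $P$ of order $p^n$ can be
$(m,s)$-framed with $m+s\leq n$ and $|A'|=p^s$. Apply
Proposition~\ref{prop:relative} with $N=P$, use Lemma~\ref{lem:optimize},
and sum over $m$ and~$s$.
\end{proof}

\section{Capable groups of arbitrary order}\label{sec:all}

The Sylow subgroups of a capable group need not be capable, so the general
count does not follow directly from Theorem~\ref{th:p} and Pyber's
theorem. In this section $p=2$ and $\varepsilon=1/\sqrt{\log n}$. We quote
the following results.
\begin{itemize}
\item[(a)] The number of groups of order $x$ whose Sylow subgroups have
prescribed isomorphism types is at most $2^{O((\log x)^2)}$
(Pyber~\cite{pyber}).
\item[(b)] In any finite group $G$, the largest normal $2$-subgroup
$O_2(G)$ is the intersection of three Sylow $2$-subgroups
(Zenkov~\cite{zenkov}).
\item[(c)] An irreducible subgroup of $\mathrm{GL}_e(\F_2)$, $e\geq2$, can
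be generated by $O(e/\sqrt{\log e})$ elements (Lucchini, Menegazzo and
Morigi~\cite{lmm}).
\item[(d)] If $U$ is a faithful irreducible module for a finite group $G$,
then $\dim H^2(G,U)\leq18.5\dim U$ (Guralnick, Kantor, Kassabov and
Lubotzky~\cite{gkkl}).
\end{itemize}
We also note that $\dim\Hom_Q(V,U)\leq\dim V$ for $\F_2Q$-modules $V$ and
$U$ with $U$ irreducible, because $\dim\operatorname{End}_Q(U)\leq\dim U$.

\begin{lemma}\label{lem:irreducible}
Let $|Q|\leq2^n$, let $U$ be an irreducible $\F_2Q$-module of dimension
$e\leq n$, and let $C=C_Q(U)$. Then $\dim H^1(Q,U)=O(\varepsilon n^2)$,
and the kernel of $H^2(Q,U)\to H^2(C,U)$ has dimension
$O(\varepsilon n^2e)$.
\end{lemma}

\begin{proof}
By (c), $Q/C$ has $O(\varepsilon n)$ generators. So
$\dim H^1(Q/C,V)=O(\varepsilon n\dim V)$ for every module~$V$. The first
dimension in the statement is at most
$\dim H^1(Q/C,U)+\dim\Hom_Q(C,U)$. The second is at most
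$\dim H^2(Q/C,U)+\dim H^1(Q/C,\Hom(C,U))$. Now use~(d).
\end{proof}

\begin{definition}
A nontrivial elementary abelian normal $2$-subgroup $W$ of a finite group
$Q_1$ is \textit{admissible} if one of the following holds:
\begin{itemize}
\item[(I)] $W\leq Z(Q_1)$, and $W$ is visible in the Sylow $2$-subgroups
of $Q_1$;
\item[(II)] $W\cap Z(Q_1)$ is trivial, and $[W,Q_1]$ is a minimal normal
subgroup of~$Q_1$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:admissible}
Let $G$ be a finite capable group and $N$ a nontrivial normal
$2$-subgroup. Then there is $N_1\trianglelefteq G$ with $N_1<N$ such that
$N/N_1$ is admissible in $G/N_1$.
\end{lemma}

\begin{proof}
Write $G=H/Z(H)$, and let $\widetilde N$ be the preimage of $N$. The group
$[\widetilde N,H]$ is finite and nontrivial. Choose $L$ so that
$U=[\widetilde N,H]/L$ is a chief factor of $H$. As before, let
$\widetilde N_1=\{g\in\widetilde N\mid[g,H]\leq L\}$, and let $N_1$ be its
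image in $G$. Put $Q_1=G/N_1$ and $W=N/N_1$. Then $W$ is nontrivial, and
$H/L$ is a central extension of~$Q_1$.

Suppose $U$ is central in $H/L$. Then $W$ is central in $Q_1$, and
commutation embeds $W$ in $\Hom(Q_1,U)$. So $|U|=2$ and $W$ is elementary
abelian. A nontrivial homomorphism $Q_1\to U$ is nontrivial on each Sylow
$2$-subgroup, so the preimage of that subgroup in $H/L$ shows that (I)
holds.

Suppose $U$ is not central. Then it meets $\widetilde N_1/L$ trivially, so
it maps isomorphically onto $[W,Q_1]$, which is thus a minimal normal
subgroup of $Q_1$. If $g\in\widetilde N$ maps into $Z(Q_1)$, then
$[g,H]\leq\widetilde N_1\cap[\widetilde N,H]=L$. Hence $W\cap Z(Q_1)$ is
trivial. The normal $2$-subgroup $W$ centralizes the chief factor
$[W,Q_1]$, so $w\mapsto[w,\cdot\,]$ is an injective homomorphism from $W$
to the group of functions $Q_1\to[W,Q_1]$. Therefore $W$ is elementary
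abelian, and (II) holds.
\end{proof}

We call a marked group of order at most $2^n$ \textit{$(m,s)$-framed} if
its list consists of the list of an $(m,s)$-framed Sylow $2$-subgroup,
followed by $n$ more entries. The letter $A$ refers to the frame of that
Sylow subgroup.

\begin{lemma}\label{lem:generalstep}
Let $Q$ be $(m,s)$-framed. Consider the $(m,s)$-framed groups $Q_1$ with
an admissible subgroup $W$ such that $Q_1/W=Q$, $\dim W=k$ and
$\dim(W\cap A')=j$. Their number is at most
$2^{j\varphi+O(\varepsilon n^2k)}$.
\end{lemma}

\begin{proof}
Let $P_1$ and $P_0=P_1/W$ be the marked Sylow subgroups of $Q_1$ and $Q$.
Let $U=[W,Q_1]$. Put $U_0=0$ in case~(I), and $U_0=W\cap Z(P_1)\cap A'$ in
case~(II). Write $j_0=\dim U_0$.

We have $U_0\leq U$. Indeed, in case (II), if $w\in W$ is fixed by $P_0$,
then the sum of its images under a transversal of $P_0$ in $Q$ is fixed by
$Q$ and hence is zero. This sum is congruent to $w$ modulo $U$, as
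$|Q:P_0|$ is odd.

First we choose the module $W$ and the subspace $U_0$. In case (II) there
are at most $2^n$ choices for the irreducible module $U$, and $W$ is given
by an element of $H^1(Q,U)^{k-\dim U}$. By Lemma~\ref{lem:irreducible}
there are $2^{O(\varepsilon n^2k)}$ choices in all.

The subgroup $(W\cap A')/U_0$ is visible in $P_1/U_0$. In case (I) this is
part of the hypothesis, and in case (II) it is shown by the central
extension $P_1\to P_1/U_0$. By Proposition~\ref{prop:relative}, there are
at most $2^{(j-j_0)\varphi+O(krn)}$ choices for the image of the class of
$Q_1$ under
\[H^2(Q,W)\longrightarrow H^2(P_0,W/U_0).\]
It remains to show that the kernel $\Delta$ of this map has dimension at
most $j_0\varphi+O(\varepsilon n^2k)$. Restriction to $P_0$ is injective on
cohomology. So $\Delta=0$ in case~(I). In case (II), $\Delta$ maps to zero
in $H^2(Q,W/U)$, and so lies in the image of $H^2(Q,U)$. Let $\Delta_1$ be
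its preimage in $H^2(Q,U)$, and let $C=C_Q(U)$. Restriction to $C$ maps
$\Delta_1$ into $\Hom_Q(H_2(C,\F_2),U)$.

Suppose $U_0=U$. Then $P_0\leq C$, so this last map is injective. Also
$j_0\geq2$, since $U$ is not central. By Lemma~\ref{lem:htwo}(ii),
\[\dim\Delta_1\leq\dim H_2(C,\F_2)\leq\dim H^2(P_0,\F_2)
\leq\frac{m^2}{2}+O(rn)\leq j_0\varphi+O(rn).\]

Suppose $U_0\neq U$. The image of $\Delta_1$ in $H^2(P_0,U/U_0)$ lies in
the image of $H^1(P_0,W/U)$, so it has dimension at most~$kn$. Let
$\xi\in\Delta_1$ vanish in $H^2(P_0,U/U_0)$. Since $P_0\cap C$ is a Sylow
$2$-subgroup of $C$, the map $H_2(P_0\cap C,\F_2)\to H_2(C,\F_2)$ is onto.
Hence the homomorphism $H_2(C,\F_2)\to U$ defined by $\xi$ has its image
in~$U_0$. This image is a proper submodule of $U$, so it is zero. By
Lemma~\ref{lem:irreducible}, $\dim\Delta_1=O(\varepsilon n^2k)$.
\end{proof}

\begin{theorem}\label{th:all}
The number of capable groups of order at most $2^n$ is
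\[2^{\frac{1}{24}n^3+O(n^3/\sqrt{\log n})}.\]
Consequently, the number of capable groups of order at most $x$ is
$F(x)^{9/16+o(1)}$.
\end{theorem}

\begin{proof}
The lower bound is contained in Theorem~\ref{th:p}. For the upper bound,
fix the orders of $G$ and $O_2(G)$; this can be done in $2^{O(n)}$ ways.
Let $2^v$ and $2^t$ be the orders of the Sylow $2$-subgroups of $G$ and of
$G/O_2(G)$. Let $u$ be the logarithm of the odd part of~$|G|$. Then
$u+v\leq n$ and $t\leq v$. By (b) we have $t+u\leq3u$, so $t\leq2u$.

If $\prod q^{n_q}$ is the odd part of $|G|$, then
$\sum n_q^3\log q\leq u^3/(\log3)^2\leq u^3/2$. By (a) and
Remark~\ref{rem:sims}, the logarithm of the number of choices for the
marked group $G/O_2(G)$ is at most
\[\tfrac{2}{27}t^3+\tfrac1{27}u^3+O(n^{8/3}).\]
We may take $G$ to be $(m,s)$-framed with $m+s\leq v$. By
Lemma~\ref{lem:admissible}, $G$ is obtained from $G/O_2(G)$ by a sequence
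of extensions as in Lemma~\ref{lem:generalstep}. The values of $k$ add up
to at most $n$, and the values of $j$ add up to $\log|O_2(G)\cap A'|\leq s$.
There are $2^{O(n)}$ such sequences of values. By
Lemma~\ref{lem:optimize}, these extensions contribute at most
$v^3/24+O(\varepsilon n^3)$ to the logarithm. Finally,
\[\frac{n^3-v^3}{24}\geq\frac{3v^2u+3vu^2+u^3}{24}
\geq\frac{3}{32}t^3+\frac{1}{24}u^3\geq\frac2{27}t^3+\frac1{27}u^3.\]
This proves the first statement. The second follows because
$\frac1{24}=\frac9{16}\cdot\frac2{27}$.
\end{proof}

\section{The case $c\geq2$}\label{sec:c}

We return to $p$-groups and to the notation of Section~\ref{sec:nec}. We
need to sharpen the estimates for both $\Omega(D)$ and $J(\beta)$. For
$D\in Q$ we write $\nu=D-1$, a nilpotent endomorphism of~$M$.

\begin{lemma}\label{lem:omegaodd}
If $p$ is odd, then $\dim\Omega(D)\leq m^2/6+m/2$.
\end{lemma}

\begin{proof}
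For $i\geq0$ let $V_i=M/(pM+\nu M+\ker\nu^i)$ and $d_i=\dim V_i$. Since
$V_i$ is a quotient of $M/(\nu M+\ker\nu^i)\cong\nu^iM/\nu^{i+1}M$, we have
$\sum d_i\leq m$. For $i\geq1$, the image of $\ker\nu^i$ in $V_{i-1}$ has
dimension $a_i=d_{i-1}-d_i$.

For $i\geq-1$ let $\Omega_i$ consist of the $\omega\in\Omega(D)$ with
$\omega(\nu^{i+1}M,M)=0$. Invariance gives
$\omega(\nu x,y)=-\omega(x,D^{-1}\nu y)$. Hence for $i\geq0$ and
$\omega\in\Omega_i$, the form $\omega_i(x,y)=\omega(\nu^ix,y)$ satisfies
$\omega_i(x,y)=(-1)^{i+1}\omega_i(y,x)$. It is defined on $V_i$, and it
determines $\omega$ modulo~$\Omega_{i-1}$.

Write $\omega(x,y)=g(Dx,Dy)-g(x,y)$. Clearly $\omega_0$ vanishes on
$\ker\nu\times\ker\nu$. For $x,y\in\ker\nu^2$ we have
$\omega_1(x,y)=g(\nu x,\nu y)$. This is both symmetric and skew, so it is
zero. Therefore
\[\dim\Omega(D)\leq\tfrac12\Bigl(\sum d_i^2-a_1^2-a_2^2\Bigr)+\tfrac m2 .\]
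Now $\sum d_i=\sum ja_j$ and $\sum d_i^2=\sum_{j,l}\min(j,l)a_ja_l$. Since
$jl\geq3\min(j,l)$ whenever $\max(j,l)\geq3$, we obtain
\[\Bigl(\sum d_i\Bigr)^2-3\Bigl(\sum d_i^2-a_1^2-a_2^2\Bigr)\geq(a_1-a_2)^2\geq0,\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:jfixed}
If $\beta$ is nondegenerate and $D\in Q$, then
\[\dim J(\beta)\leq\binom{k_1+1}{2}\log|C_M(D)|.\]
\end{lemma}

\begin{proof}
We use $V$, $\chi_i$ and $f_i$ as in the proof of
Proposition~\ref{prop:solutions}. Choose $x_1,\dots,x_{k_1}\in V$ dual to
the $\chi_i$, and let $V_0=\bigcap\ker\chi_i$. The $\chi_i$ come from
homomorphisms on $Q$, so $\nu V\leq V_0$.

By (\ref{eq:jacobi}), each $f_i$ vanishes on $V_0\times V_0$, the matrix
$\sigma(v)=(f_i(x_j,v))_{i,j}$ is symmetric for every $v\in V_0$, and the
values $f_i(x_j,x_l)$ range over a space of dimension at most
$(k_1^3-k_1)/3$. Since $f_i(\nu x,\nu y)=0$, invariance under $D$ gives
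$f_i(x,\nu y)=f_i(y,\nu x)$. So $\sigma$ vanishes on $\nu V_0$, and its
restriction to $\nu V$ is determined by the array $f_i(x_j,\nu x_l)$,
which is symmetric in all three indices. Thus $\dim J(\beta)$ is at most
\[\frac{k_1^3-k_1}{3}+\binom{k_1+2}{3}+\binom{k_1+1}{2}\dim(V_0/\nu V)
=\binom{k_1+1}{2}\dim(V/\nu V).\]
Finally, $|V/\nu V|\leq|M/\nu M|=|C_M(D)|$.
\end{proof}

\begin{prop}\label{prop:uppertwo}
Let $\theta=1/6$ if $p$ is odd, and $\theta=1/4$ if $p=2$. Then
\[\log\ncap_2(p^n)\leq\frac{4\theta}{27}\,n^3+O(n^{17/6}).\]
\end{prop}

\begin{proof}
Put $\rho=n^{5/6}$ and $t=\lfloor\sqrt\rho/2\rfloor$. We may assume that
$n$ is so large that $t\geq1$ and $\rho-r-t^2>t$. Let $P=H/Z_2(H)$ have
order $p^n$. Give it a frame satisfying (\ref{eq:minimal}), with
$|A/A'|=p^m$ and $|A'|=p^s$. By Lemma~\ref{lem:cheap} there are
$p^{O(rn^2)}$ choices for $P/A'$.

Let $N$ be a nontrivial normal subgroup of $P$ contained in $A'$, and let
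$Q=P/N$. We will find $N_2\trianglelefteq P$, of some index $p^e>1$ in
$N$, such that for given $Q$ and $e$ the number of choices for $P/N_2$ is
at most
\begin{equation}\label{eq:step}
p^{\,e\,(\theta m^2+O(n^{11/6}))}.
\end{equation}
Iterating from $N=A'$ proves the proposition, since $sm^2\leq4n^3/27$.

Let $\widetilde N$ be the preimage of $N$ in $H$. Choose
$L\trianglelefteq H$ of index $p$ in the nontrivial finite $p$-group
$[\widetilde N,H,H]$. Put $E=H/L$ and $\overline N=\widetilde N/L$, and
identify $[\overline N,E,E]$ with~$\F_p$. Then $\overline N\leq Z_3(E)$.
So for $w\in\overline N$ and $x,y\in E$, the commutator $[w,x,y]$ is a
homomorphism in each variable, and the Hall--Witt identity gives
\begin{equation}\label{eq:hw}
[w,[x,y]]=[w,x,y]-[w,y,x].
\end{equation}
The subgroup $\overline N\cap Z_2(E)$ contains the image of $Z_2(H)$. So it
is the kernel of a map $E\to P/N_1$ for some $N_1<N$, and $W=N/N_1$ is
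central and elementary abelian.

The group $E/(\overline N\cap Z(E))$ is a central extension of $P/N_1$.
Extend the identification $[\overline N,E,E]=\F_p$ to a homomorphism
$\mu_0\colon Z(E)\to\T$. For $y\in E$, apply Lemma~\ref{lem:necessary} with
$\mu(z)=\mu_0([z,y])$. It shows that the class of $P/N_1$ lies in
$S(Q,\beta_y)$, where
\[\beta_y(w,x)=[w,x,y].\]
The map $y\mapsto\beta_y$ is a homomorphism. It kills $Z_2(E)$, which
centralizes $E'$, so we may regard it as defined on~$P$. Its image is a
nonzero space $\mathcal B$ of pairings. There are three cases.

\smallskip
\textsc{Case 1:} \textit{some nonzero $\beta\in\mathcal B$ has rank
$e\leq\rho$.} Let $N_2/N_1$ be its radical. By Lemma~\ref{lem:necessary},
the class of $P/N_2$ lies in $S(Q,\bar\beta)$. By
Proposition~\ref{prop:solutions}, (\ref{eq:omega}) and
Lemma~\ref{lem:omegaodd}, this space has dimension at most
$e(\theta m^2+O(\rho n))$. There are at most $p^{en}$ choices for
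$\bar\beta$, so (\ref{eq:step}) holds.

\smallskip
\textsc{Case 2:} \textit{all nonzero members of $\mathcal B$ have rank
greater than $\rho$, and $\dim\mathcal B\geq t$.} Choose independent
$\beta^1,\dots,\beta^t\in\mathcal B$. We claim that there are
$z_1,\dots,z_t\in A$ such that the $t^2$ functionals $\beta^i(\cdot,z_j)$
on $W$ are independent. Suppose that $z_1,\dots,z_{j-1}$ have been chosen,
and let $\Lambda$ be the span of the functionals obtained so far. For each
nonzero $\beta$ in the span of the $\beta^i$, the subgroup
$\{z\in A\mid\beta(\cdot,z)\in\Lambda\}$ has index at least
$p^{\rho-r-t^2}>p^t$ in~$A$. There are fewer than $p^t$ of these
subgroups, so we can choose $z_j$ outside all of them. This proves the
claim.

Let $W_2=N_2/N_1$ be the common kernel of these functionals, so that
$e=t^2$. By Lemma~\ref{lem:descent}, a subspace of codimension $O(rn^2)$
in $\bigcap_iS(Q,\beta^i)$ consists of inflations of classes
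$\xi\in\bigcap_iS(Q/A',\beta^i)$. At the cost of a further codimension
$tn^2$ we may assume that $f_\xi(z_j,\cdot)=0$ for all~$j$. Then
(\ref{eq:jacobi}) gives $\beta^i(f_\xi(x,y),z_j)=0$, so $f_\xi$ takes
values in~$W_2$. By (\ref{eq:kernel}), the image of
$\bigcap_iS(Q,\beta^i)$ in $H^2(Q,W/W_2)$ therefore has dimension
$O(rn^2)$. This image contains the class of $P/N_2$. There are
$p^{O(tn^2)}$ choices for $\dim W$, the $\beta^i$ and the~$z_j$. Since
$(r+t)n^2=O(t^2n^{11/6})$, we obtain~(\ref{eq:step}).

\smallskip
\textsc{Case 3:} \textit{all nonzero members of $\mathcal B$ have rank
greater than $\rho$, and $\dim\mathcal B<t$.} Choose $D\in P$ with
$\beta=\beta_D\neq0$. Let $N_2/N_1$ be its radical, so that $e>\rho$. The
subgroup $A_1=\{a\in A\mid\beta_a=0\}$ is normal in $P$ and has index at
most $p^t$ in~$A$. By (\ref{eq:minimal}), $|A':A_1'|\leq p^{tK}$. Hence
\[\{x\in A_1\mid[x,D]\in A_1'\}\ \text{ has index at most $p^{t(K+1)}$ in }\
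\{x\in A\mid[x,D]\in A'\}.\]
We claim that $\beta(W,x)=0$ for all $x$ in the smaller group. Since
$N\leq P'$, every element of $W$ has a lift $w\in\overline N\cap E'$. This
lift centralizes $Z_2(E)$, and hence the kernel of $E\to P/N_1$. By
(\ref{eq:hw}) it also centralizes the commutators of lifts of elements
of~$A_1$. So $0=[w,[x,D]]=\beta_D(w,x)-\beta_x(w,D)=\beta(w,x)$, as
claimed.

Write $e=k_0+k_1$ for the pairing $\bar\beta$, as in
Section~\ref{sec:nec}. The elements of $M$ that pair trivially with $W$
form a subgroup of order $p^{m-k_1}$. So the claim gives
$\log|C_M(D)|\leq m-k_1+t(K+1)$. Since $k_1(m-k_1)\leq m^2/4$,
Lemma~\ref{lem:jfixed} gives
\[\dim J(\bar\beta)\leq k_1\bigl(m^2/8+O(n^{7/4})\bigr).\]
Also $k_0m^2\leq rn^2=O(en^{11/6})$. By Proposition~\ref{prop:solutions},
$\dim S(Q,\bar\beta)\leq e(m^2/8+O(n^{11/6}))$, and (\ref{eq:step})
follows as in Case~1.
\end{proof}

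\begin{prop}\label{prop:lowertwo}
For all $p$ and $c$ we have $\log\ncap_c(p^n)\geq\frac{2}{81}n^3-O(n^2)$.
\end{prop}

\begin{proof}
We may assume that $n$ is large. Let $a=\lfloor2(n-2)/9\rfloor$ and
$b=\lfloor(n-2)/3\rfloor$. Let $R=\F_p[\nu]/(\nu^{c+2})$, and consider the
$R$-modules
\[M=R^a\oplus(R/\nu R)^a,\qquad U=(R/\nu^{c+1}R)^b.\]
Choose arbitrary vectors $t_{ij}\in\F_p^b\subseteq U$ for $1\leq i\leq a$
and $i<j\leq2a$. For $x,y\in M$ put
\[\psi(x,y)=\sum_{i,j}x_i\,y_j(0)\,t_{ij},\]
where $y_j(0)$ is the constant term of~$y_j$. Then
$\psi(\nu x,y)=\nu\psi(x,y)$ and $\psi(x,\nu y)=0$. Let $\Gamma$ be the set
$M\times U$ with the product
\[(x,u)(y,v)=(x+y,\,u+v+\psi(x,y)).\]
Multiplication by $1+\nu$ in both coordinates is an automorphism $D$ of
$\Gamma$, of $p$-power order. Let $H=\Gamma\rtimes\langle D\rangle$ and
$G=H/Z_c(H)$.

For every power $q\geq1$ of $p$ we have $[(x,u),D^q]=(\nu^qx,\nu^qu)$. The
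normal subgroups $\Gamma_j=\nu^{j+1}M\times\nu^jU$ satisfy
$[\Gamma_j,H]\leq\Gamma_{j+1}$, and $\Gamma_{c+1}$ is trivial. Also
$[H,D^{p^2}]\leq\Gamma_2$. So $Z_c(H)$ contains $\Gamma_1$ and $D^{p^2}$,
and
\[|G|\leq p^{3a+b+2}\leq p^n.\]
On the other hand, if $0\neq u\in\F_p^b$, then commuting $(0,u)$ with $D$
a total of $c$ times gives $(0,\nu^cu)$, which is nontrivial. So $\F_p^b$
embeds in~$G$.

If $e_1,\dots,e_{2a}$ are the standard generators of $M$, then
$[(e_i,0),(e_j,0)]=(0,t_{ij})$. Hence the array $(t_{ij})$ is determined by
$G$ together with $2a+b$ of its elements, and each isomorphism type arises
from at most $p^{n^2}$ arrays. The logarithm of the number of arrays is
\[b\Bigl(a^2+\binom a2\Bigr)=\frac{2}{81}n^3-O(n^2).\]
Lemma~\ref{lem:monotone} now gives the result for the order $p^n$ exactly.
\end{proof}

\begin{theorem}\label{th:c}
Let $c\geq2$. If $p$ is odd, then
\[\log_p\ncap_c(p^n)=\frac{2}{81}n^3+O(n^{17/6}),\]
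and the same estimate holds for the groups of order $p^n$ that are
$c$-capable for every~$c$. If $p=2$, then
\[\frac2{81}n^3-O(n^2)\leq\log_2\ncap_c(2^n)\leq\frac1{27}n^3+O(n^{17/6}).\]
\end{theorem}

\begin{proof}
Since $\ncap_c(p^n)\leq\ncap_2(p^n)$, the estimates follow from
Propositions~\ref{prop:uppertwo} and~\ref{prop:lowertwo}. They are uniform
in~$c$. The $c$-capable groups of order $p^n$ form a decreasing sequence of
finite sets, which is eventually constant; this gives the remaining
assertion.
\end{proof}

\section{Some applications and questions}\label{sec:applic}

We say that a finite group $G$ is \textit{of central type} if
$G\cong E/Z(E)$ for a finite group $E$ with an irreducible complex
character of degree~$|G|^{1/2}$.

\begin{corollary}
Consider any one of the following classes: the finite groups with cyclic
(possibly trivial) center, the finite groups with a faithful irreducible
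complex representation, or the groups of central type. The class contains
$F(x)^{9/16+o(1)}$ groups of order at most~$x$. It contains
$p^{n^3/24+O(n^{8/3})}$ groups of order $p^n$, where for the third class
$n$ is assumed to be even.
\end{corollary}

\begin{proof}
The lower bounds follow from Proposition~\ref{prop:lower}. For the third
class use the groups $E/Z(E)$. For the first two use the groups $E$ and
their central products with~$C_{p^2}$.

Groups of central type are capable, and the second class is contained in
the first. A group with cyclic center $Z$ is a central extension of a
capable group $Q$ by $Z$, and $|H^2(Q,Z)|\leq|Q|\,|H_2(Q)|$. By
(\ref{eq:ganea}), $|H_2(Q)|\leq p^{n^2}$ if $Q$ is a $p$-group of order at
most~$p^n$. Passing to Sylow subgroups, $|H_2(Q)|\leq2^{(\log_2x)^2}$ for
any $Q$ of order at most~$x$. So the upper bounds follow from
Theorems~\ref{th:p} and~\ref{th:all}.
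\end{proof}

Theorems~\ref{th:p} and~\ref{th:c} also separate capability from
$2$-capability at every prime, including $2$, because
$\frac1{24}-\frac1{27}=\frac1{216}$.

\begin{corollary}
For every prime $p$, the proportion of capable groups of order $p^n$ that
are $2$-capable is at most $p^{-n^3/216+O(n^{17/6})}$.
\end{corollary}

The hypothesis that $p$ is odd was used only in Lemma~\ref{lem:omegaodd}.
This suggests our first question.

\begin{question}
Is $\log_2\ncap_c(2^n)=(2/81+o(1))n^3$ for every $c\geq2$?
\end{question}

The groups of Proposition~\ref{prop:lower} have class at most two, and
almost all $p$-groups have class two by~\cite{suxia}. Our error term is too
large to decide whether the same holds among capable groups.

\begin{question}
Do almost all capable groups of order $p^n$ have class two?
\end{question}

\end{document}
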